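# The Jansen–Kuna–Tsagkarogiannis inversion theorem by a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, Kuna and Tsagkarogiannis proved an inversion theorem for maps $z\mapsto e^{-A(\cdot\,;z)}z$, where $z$ is a measure on an arbitrary measurable space and $A$ is a power series in $z$. We give a short, self-contained proof of the full theorem. The nonlinear fixed point equation for the inverse becomes linear when it is written for products $u(x_1)\cdots u(x_n)$, so the inverse is a geometric series. Formal existence and uniqueness then follow from nilpotence, and the convergence estimate follows by substituting one linear inequality into itself. The same series gives the coefficients of the inverse explicitly, a uniqueness statement, and the virial inversion formula.

## 1. The theorem

Let $\mathbb X$ be a measurable space. A *measure* means a complex measure $\nu=\omega|\nu|$, where $|\nu|$ is non-negative and $\sigma$-finite and $\omega$ is a measurable function of modulus one. Let $\Gamma=\bigsqcup_{n\ge1}\mathbb X^n$ be the space of non-empty tuples, with $\mathbb X=\mathbb X^1\subset\Gamma$. For $y\in\mathbb X^n$ and $I\subset[n]=\{1,\dots,n\}$, write $y_I=(y_i)_{i\in I}$. For a function $u$ on $\mathbb X$, put
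$$u^\otimes(y)=u(y_1)\cdots u(y_n).$$
We write power series in $\nu$ as integrals over $\Gamma$:
$$\int F(y)\,d_\nu y:=\sum_{n\ge1}\frac1{n!}\int_{\mathbb X^n}F(y_1,\dots,y_n)\,\nu(dy_1)\cdots\nu(dy_n).$$
Such a series *converges absolutely* if $\int|F(y)|\,d_{|\nu|}y<\infty$.

A *kernel* is a measurable function $\mathbb X\times\Gamma\to\mathbb C$ that is symmetric in the entries of its second argument. Fix a kernel $A$. Let $\mathscr D(A)$ be the set of measures $z$ for which $\int A(q;y)\,d_zy$ converges absolutely for every $q\in\mathbb X$. The map to be inverted is
$$\rho[z](dq)=\exp\Big(-\int A(q;y)\,d_zy\Big)\,z(dq),\qquad z\in\mathscr D(A).$$
Looking for a solution of $\rho[z]=\nu$ in the form $z=u\nu$ leads to the equation
$$u=\Phi u,\qquad\text{where}\quad(\Phi u)(q)=\exp\int A(q;y)\,u^\otimes(y)\,d_\nu y. \tag{FP}$$

To speak of formal power series, we use indeterminate weights. A *formal measure* is an expression $\nu=\sum_{i=1}^ns_i\delta_{p_i}$, where $p\in\mathbb X^n$ and the $s_i$ are commuting indeterminates with $s_i^2=0$. In this setting functions may take values in $\mathbb C[s_1,\dots,s_n]/(s_1^2,\dots,s_n^2)$, and all our integrals and exponentials are finite sums. For symmetric $F$,
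$$\int F(y)\,d_\nu y=\sum_{\varnothing\ne I\subset[n]}F(p_I)\prod_{i\in I}s_i ,$$
so evaluating a power series at formal measures reads off its coefficients. An identity holds *as formal power series* if it holds for every formal measure. This is the coefficientwise notion used in [1]; see §4.1.

**Theorem 1** (Jansen–Kuna–Tsagkarogiannis [1, Lemma 2.1, Theorems 2.3 and 2.5]).

**(i)** *There is exactly one kernel $t$ such that*
$$T_\nu(q)=1+\int t(q;y)\,d_\nu y$$
*solves* (FP) *as a formal power series.*

**(ii)** *Let $b:\mathbb X\to[0,\infty)$ be measurable, and let $\mathscr V_b$ be the set of measures $\nu$ such that*
$$\int|A(q;y)|\,(e^b)^\otimes(y)\,d_{|\nu|}y\le b(q)\qquad\text{for all }q. \tag{S}$$
*If $\nu\in\mathscr V_b$, then*
$$1+\int|t(q;y)|\,d_{|\nu|}y\le e^{b(q)}\qquad\text{for all }q, \tag{M}$$
*and $T_\nu$ solves* (FP)*, the series on both sides being absolutely convergent.*

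**(iii)** *Put $\zeta[\nu]=T_\nu\,\nu$. There is a set $\mathscr U_b\subset\mathscr D(A)$ such that $\rho:\mathscr U_b\to\mathscr V_b$ is a bijection with inverse $\zeta$.*

The weight $b$ may be unbounded, $|\nu|$ may be infinite, and equality is allowed in (S).

## 2. Earlier proofs and what is new

The simplest proof of Theorem 1 that I know of is the original one. The later paper [2] and the survey [3] refer back to [1] for the inversion. That proof has four stages.

1. It sets up a calculus of formal series, including a formula for substituting a family of series into another series [1, Appendix A].
2. It turns (FP) into two coupled nonlinear recursions for the coefficients and solves them by induction.
3. It proves (M) by a second induction, on the order of truncation, in the manner of [4, 5]. The recursions are majorized, truncated, completed by extra terms, and resummed into an exponential.
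4. It passes from the formal identity (FP) to the convergent one, which requires rearranging the composed series.

Several related results are known. Countably many species were treated by Lagrange–Good inversion in [6]. Tree generating functions with non-negative weights can be bounded by decomposing trees at the root and iterating the resulting nonlinear map [7, 8, 9]. For pair potentials, [10] proves convergence of the virial series by graph recurrences, without proving the abstract inversion theorem.

**What is new** is a proof that replaces these four stages by one linear identity,
$$(\Phi u)^\otimes=1+Ku^\otimes,$$
where $K$ is an explicit integral operator on $\Gamma$. It follows that $T_\nu=1+K1+K^21+\cdots$, and all three parts of the theorem are read off from this series. The proof needs no composition formula, no recursion for the coefficients, no truncation by degree, and no trees. Its tools are the product rule for power series, Fubini's theorem and dominated convergence.

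The general ideas have precedents. Linearizing an equation by passing to all products of the unknowns goes back to Carleman [11]. Bounding the solution of a linear equation on $\Gamma$ by a supersolution is how the Kirkwood–Salsburg equations are treated in [12] and [13, Theorem 2.1]. The product rule (1) below underlies Ruelle's algebraic method [14, §4.4]. We assume no result from these sources.

Section 3 is the whole proof. Sections 4 and 5 contain complements and are not needed for it.

## 3. Proof of Theorem 1

**The product rule.** Let $\sum_{(I_1,\dots,I_k)}$ denote the sum over ordered partitions of the index set of $y$ into $k$ non-empty blocks. For measurable $F$ on $\Gamma^k$,
$$\int\sum_{(I_1,\dots,I_k)}F(y_{I_1},\dots,y_{I_k})\,d_\nu y=\int\!\cdots\!\int F(y^1,\dots,y^k)\,d_\nu y^1\cdots d_\nu y^k. \tag{1}$$
Indeed, $[n]$ has $n!/(n_1!\cdots n_k!)$ ordered partitions with block sizes $n_1,\dots,n_k$, and they all give the same integral. This is valid if $F$ and $\nu$ are non-negative, if the right side converges absolutely, or if $\nu$ is formal.

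**Linearization.** For $x,y\in\Gamma$, put $A(x;y)=\sum_iA(x_i;y)$ and define
$$E(x;y)=\sum_{k\ge1}\frac1{k!}\sum_{(I_1,\dots,I_k)}A(x;y_{I_1})\cdots A(x;y_{I_k}),\qquad (Kg)(x)=\int E(x;y)\,g(y)\,d_\nu y .$$
Expanding the exponential and applying (1) gives
$$(\Phi u)^\otimes(x)=\exp\int A(x;y)\,u^\otimes(y)\,d_\nu y=1+(Ku^\otimes)(x). \tag{2}$$

If $\nu$ is formal, (2) holds for every $u$. Suppose instead that $\nu\in\mathscr V_b$. Put $h=(e^b)^\otimes$, and let $L$ be the operator $K$ with $E$ and $\nu$ replaced by $|E|$ and $|\nu|$. The same computation with absolute values, followed by (S), gives
$$1+(Lh)(x)\le\exp\sum_i\int|A(x_i;y)|\,h(y)\,d_{|\nu|}y\le h(x). \tag{3}$$
Hence, for measurable $u$ with $|u|\le e^b$, the expansion in (2) converges absolutely, and again $|\Phi u|\le e^b$. In both cases we may therefore iterate (2):
$$(\Phi^Nu)^\otimes=1+K1+\dots+K^{N-1}1+K^Nu^\otimes . \tag{4}$$

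**The coefficients.** Define a kernel $t$ by the finite sum
$$t(q;y)=\sum_{k\ge1}\ \sum_{(I_1,\dots,I_k)}E(q;y_{I_1})\,E(y_{I_1};y_{I_2})\cdots E(y_{I_{k-1}};y_{I_k}). \tag{5}$$
By (1), its $k$-th term integrates to $(K^k1)(q)$. Thus
$$T_\nu(q)=\sum_{k\ge0}(K^k1)(q), \tag{6}$$
provided that $\nu$ is formal or $\sum_k(L^k1)(q)<\infty$.

**Proof of (i).** Let $\nu=\sum_{i=1}^ns_i\delta_{p_i}$ be formal. Each application of $K$ contributes at least one factor $s_i$, so $K^N=0$ for $N>n$. By (4) and (6), $\Phi^Nu=T_\nu$ for every $u$ and every $N>n$. Hence $T_\nu$ is a fixed point of $\Phi$, and it is the only one. A kernel is determined by the values of its series at formal measures, so $t$ is unique.

**Proof of (ii).** Let $\nu\in\mathscr V_b$. Substituting $h\ge1+Lh$ into itself gives $h\ge1+L1+\dots+L^{N-1}1+L^Nh$ for every $N$. Therefore
$$\sum_{k\ge0}L^k1\le h. \tag{7}$$
By (5) and (1),
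$$1+\int|t(q;y)|\,d_{|\nu|}y\le\sum_{k\ge0}(L^k1)(q)\le h(q)=e^{b(q)},$$
which is (M). By (4) and (6), $\Phi^N1\to T_\nu$ pointwise. All these functions are bounded in modulus by $e^b$. So (S) allows dominated convergence in $\Phi^{N+1}1=\Phi(\Phi^N1)$, and we obtain $T_\nu=\Phi T_\nu$ with an absolutely convergent exponent.

**Proof of (iii).** Put $\mathscr U_b=\zeta[\mathscr V_b]$. For $\nu\in\mathscr V_b$ we have $|\zeta[\nu]|\le e^b|\nu|$, so $\zeta[\nu]\in\mathscr D(A)$ by (S). Moreover $\rho[\zeta[\nu]]=(T_\nu/\Phi T_\nu)\,\nu=\nu$. Thus $\zeta$ is a bijection of $\mathscr V_b$ onto $\mathscr U_b$, with inverse $\rho$. ∎

## 4. Complements

### 4.1. The coefficients are those of [1]

Let $t$ be any kernel, with the convention $t(q;\varnothing)=1$, and let $\nu=\sum_{i=1}^n s_i\delta_{p_i}$. For $u=T_\nu$, the exponent in (FP) is $\sum_{J\neq\varnothing}A(q;p_J)\prod_{j\in J}s_jT_\nu(p_j)$. Its coefficient of $\prod_{i\in I}s_i$ is
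$$c_I=\sum_{\varnothing\ne J\subset I}A(q;p_J)\sum_{(V_j)_{j\in J}}\ \prod_{j\in J}t(p_j;p_{V_j}),$$
where the $V_j$ are disjoint, possibly empty, and have union $I\setminus J$. Comparing coefficients of $s_1\cdots s_n$ in (FP) gives
$$t(q;p)=\sum_{P}\prod_{I\in P}c_I,$$
summed over set partitions $P$ of $[n]$. The other monomials give the same equation for subtuples of $p$. These are exactly the equations that define the formal solution in [1, proof of Lemma 2.1].

### 4.2. The tree formula

The factor $1/k!$ in $E(x;y)$ turns ordered partitions into unordered ones. Expanding $A(x;y_J)=\sum_iA(x_i;y_J)$ then chooses a parent in $x$ for each block $J$.

Put $y_0=q$, and read $I_j$ in (5) as the $j$-th generation. Then $t(q;y)$ is a sum over trees on $\{0,\dots,n\}$, rooted at $0$, in which the children of each vertex are partitioned into blocks. A block $J$ with parent $i$ contributes the factor $A(y_i;y_J)$. This is [1, Proposition 2.6].

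### 4.3. Uniqueness and speed of convergence

Theorem 1 describes $\mathscr U_b$ only as an image. If (S) holds with some room, the linearization also characterizes $\zeta[\nu]$ directly.

**Proposition 2.** *Let $0<\theta<1$ and $\nu/\theta\in\mathscr V_b$. For every measurable $u$ with $|u|\le e^b$,*
$$|\Phi^Nu-T_\nu|\le2\theta^Ne^b .$$
*Moreover, $\zeta[\nu]$ is the only measure $z$ with $|z|\le e^b|\nu|$ and $\rho[z]=\nu$.*

*Proof.* Every term of $Lh$ has degree at least one in $|\nu|$. So (3), applied to $\nu/\theta$, gives $Lh\le\theta h$. Applying (4) to $u$ and to $T_\nu$,
$$|(\Phi^Nu)^\otimes-T_\nu^\otimes|=|K^N(u^\otimes-T_\nu^\otimes)|\le2L^Nh\le2\theta^Nh .$$
Restricting to $\mathbb X$ proves the estimate.

Given $z$ as in the statement, put $u(q)=\exp\int A(q;y)\,d_zy$. Then $|u|\le e^b$ by (S), and $z=u\nu$, so $u=\Phi u$. The estimate forces $u=T_\nu$. ∎

Uniqueness can fail for $\theta=1$. Take $\mathbb X$ to be a point, $\rho[z]=ze^{-z}$, $b=2$ and $\nu=2e^{-2}$. Then (S) holds, but $\rho[z]=\nu$ has two solutions in $(0,2]$.

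## 5. Virial inversion

We finish by deriving the principal application in [1], the inversion of the density–activity relation in terms of 2-connected graphs.

Absorb the inverse temperature into a symmetric measurable pair potential $V:\mathbb X^2\to\mathbb R\cup\{\infty\}$. Assume that there are measurable $B,B^*:\mathbb X\to[0,\infty)$ such that, for all $y\in\Gamma$ and $q,x\in\mathbb X$,
$$\sum_{i<j}V(y_i,y_j)\ge-\sum_iB(y_i),\qquad V(q,x)\ge-B^*(x).$$
Put $f=e^{-V}-1$ and $\bar f=1-e^{-|V|}$. Given $y\in\mathbb X^n$ and $y_0=q$, the *weight* of a graph is the product of $f(y_i,y_j)$ over its edges. Define:

- $\varphi(y)$, the total weight of connected graphs on $[n]$;
- $D(q;y)$, the total weight of 2-connected graphs on $\{0\}\cup[n]$, where a single edge counts as 2-connected;
- $\tau(y)$, the total weight of trees on $[n]$, computed with $\bar f$ in place of $f$.

The density–activity map of [1, §3] is $\rho$ for the kernel
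$$A(q;y)=-\Big(\prod_i\big(1+f(q,y_i)\big)-1\Big)\varphi(y).$$
As in [1], we use one external result, the tree-graph inequality of Procacci and Yuhjtman [15] in the form of [16, Theorem 1]. Under the stability assumption above, it states that
$$|\varphi(y)|\le(e^B)^\otimes(y)\,\tau(y)\qquad(y\in\Gamma). \tag{8}$$
Infinite values of $V$ are covered by taking a limit.

**Corollary 3** ([1, Theorem 3.4 and the inversion formula of Theorem 3.5]). *Let $a,b:\mathbb X\to[0,\infty)$ be measurable with $a\le b$. Suppose that*
$$\int_{\mathbb X}\bar f(q,x)\,e^{(a+b+B+B^*)(x)}\,|\nu|(dx)\le a(q)\qquad\text{for all }q. \tag{9}$$
*Then $\nu\in\mathscr V_b$, and*
$$\int|D(q;y)|\,d_{|\nu|}y\le a(q),\qquad \zeta[\nu](dq)=\exp\Big(-\int D(q;y)\,d_\nu y\Big)\nu(dq).$$

*Proof.* **Condition (S).** Put $\mu=e^{b+B+B^*}|\nu|$. Consider the kernel equal to $\bar f$ on $\mathbb X\times\mathbb X^1$ and to zero elsewhere. For this kernel, (9) is condition (S) with measure $\mu$ and weight $a$. So (M) and §4.2 give $1+\int\tau(x,y)\,d_\mu y\le e^{a(x)}$ for $x\in\mathbb X$.

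We have $0\le1+f(q,x)\le e^{B^*(x)}$ and $|f(q,x)|\le e^{B^*(x)}\bar f(q,x)$. Telescoping the product therefore gives
$$\Big|\prod_i\big(1+f(q,y_i)\big)-1\Big|\le(e^{B^*})^\otimes(y)\sum_i\bar f(q,y_i).$$
Combining this with (8), the symmetry of $\tau$, and (9), we get
$$\int|A(q;y)|\,h(y)\,d_{|\nu|}y\le\int_{\mathbb X}\bar f(q,x)\Big(1+\int\tau(x,y)\,d_\mu y\Big)\mu(dx)\le a(q). \tag{10}$$
Since $a\le b$, it follows that $\nu\in\mathscr V_b$.

**A formula for $D$.** We use the classical block decomposition of graphs. The quantity $-A(q;y)$ is the total weight of connected graphs on $\{0\}\cup[n]$ in which $0$ is not a cut vertex. Splitting a connected graph at $0$ shows that, for formal $z$, $\exp(-\int A(q;y)\,d_zy)$ generates all connected graphs rooted at $0$.

A graph counted by $-A$ decomposes uniquely into the maximal 2-connected subgraph containing $0$ and one connected graph rooted at each other vertex of that subgraph. Hence, for $z=\sum_i s_i\delta_{p_i}$,
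$$\int D(q;y)\,d_{\rho[z]}y=-\int A(q;y)\,d_zy .$$
The relations $s_i^2=0$ keep the attached graphs disjoint.

For the moment let $\nu=\sum_i s_i\delta_{p_i}$ be formal. In the last identity, substitute $T_\nu(p_i)s_i$ for $s_i$, which is allowed because these elements have square zero. Then $z$ becomes $T_\nu\nu$, and $\rho[z]$ becomes $\nu$ by Theorem 1(i). Since $T_\nu^\otimes=\sum_kK^k1$ by (4), we obtain
$$\int D(q;y)\,d_\nu y=-\int A(q;y)\sum_{k\ge0}(K^k1)(y)\,d_\nu y . \tag{11}$$
Applying (1) and comparing coefficients,
$$D(q;y)=-\sum_{k\ge1}\ \sum_{(I_1,\dots,I_k)}A(q;y_{I_1})\,E(y_{I_1};y_{I_2})\cdots E(y_{I_{k-1}};y_{I_k}). \tag{12}$$

**Convergence.** Return to the measure $\nu$ of the statement. By (12), (1), (7) and (10),
$$\int|D(q;y)|\,d_{|\nu|}y\le\int|A(q;y)|\sum_{k\ge0}(L^k1)(y)\,d_{|\nu|}y\le a(q).$$
So (12) may be integrated term by term, and (11) holds for this $\nu$ as well. Letting $N\to\infty$ in (4) with $u=1$ gives $\sum_kK^k1=T_\nu^\otimes$. Therefore
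$$\exp\Big(-\int D(q;y)\,d_\nu y\Big)=(\Phi T_\nu)(q)=T_\nu(q).\qquad∎$$

For a translation invariant potential on $\mathbb R^d$ with constant $B$ and $B^*$, put $\bar C=\int\bar f(0,x)\,dx$. The choice $a=b=\frac12$ recovers the lower bound $1/(2e\,e^{B+B^*}\bar C)$ of [1, Theorem 4.1(a)] on the radius of convergence of the virial series. We do not improve this bound, and larger ones are known for non-negative potentials [9, 10]. We also do not revisit the further applications in [1] to the pressure and the free energy.
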